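# The optimal threshold in the martingale method for frustration-free spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitzer and Starr proved that a frustration-free spin chain is gapped if a certain overlap $\varepsilon_{m,n}$ of local ground spaces is less than $1/2$. We replace $1/2$ by $n/(n+1)$ and improve their gap bound for every $n\ge2$. The new threshold is optimal for all $m,n$, and the resulting criterion is necessary as well as sufficient. We also show how to verify it from finitely many overlaps. Finally, we determine, up to a factor polynomial in $\eta$, the smallest possible gap of a chain whose overlaps are all at most $1-\eta$. As a consequence, in any dimension, a uniform overlap bound below $1$ at a single overlap width implies a gap.

## 1. Setting and previous results

Each site $x\in\mathbb Z$ carries a finite-dimensional Hilbert space, and $h_x\ge0$ acts on the sites $x,x+1$. Put
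$$H_{[a,b]}=\sum_{x=a}^{b-1}h_x .$$
Let $G_I$ be the projection onto $\ker H_I$, and let $Q_I=1-G_I$. All projections are orthogonal. If $I$ has at most one site, then $G_I=1$. The chain is frustration free if no $G_I$ vanishes.

Translation invariance is assumed only where stated. Finite chains are included by setting the remaining $h_x$ to zero. We ignore the trivial case in which every $h_x$ vanishes.

Let $\gamma_k$ be the largest constant such that $H_I\ge\gamma_kQ_I$ for all intervals $I$ with at most $k$ sites. The chain is *gapped* if $\gamma_\infty=\inf_k\gamma_k>0$. In a translation-invariant chain, $\gamma_k>0$ for every finite $k$.

For $a<x<y$ and $m,n\ge1$, define
$$\theta(a,x,y)=\|G_{[a,x]}G_{[x,y]}-G_{[a,y]}\|^2,\qquad \varepsilon(m,n)=\sup_x\theta(x-m,x,x+n),$$
$$\varepsilon_{m,n}=\sup_{m'\ge m}\varepsilon(m',n),\qquad \varepsilon_*=\sup_{m,n}\varepsilon(m,n).$$
The two intervals in $\theta$ share just one site. For translation-invariant chains, $\varepsilon(m,n)$ and $\varepsilon_{m,n}$ are the quantities of [SS].

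**The martingale method.** Nachtergaele [N] introduced the method for quantum spin systems, following Lu and Yau [LY]. Spitzer and Starr [SS, Theorem 2.1] sharpened it. For translation-invariant chains with $n\ge m$ and $\varepsilon=\varepsilon_{m,n}<1/2$, they obtained
$$\gamma_\infty\ge\gamma_{m+n}\big(\sqrt{1-\varepsilon}-\sqrt\varepsilon\big)^2. \tag{1}$$
To my knowledge, neither this threshold nor this constant has since been improved as a function of $\varepsilon_{m,n}$.

The abstract form of the method in current use [NWY, Y] allows each local projection to fail to commute with $\ell+1$ consecutive martingale differences. In our notation its constant is $(1-\sqrt{(\ell+1)\varepsilon})^2$.

**Pairwise angles.** The argument of Fannes, Nachtergaele and Werner [FNW] gives a gap when $\varepsilon(1,1)<1/4$, possibly after blocking sites. Rozmán, Molnár and Schuch [RMS] refine the blocking and compute the overlaps for matrix product states. Kassabov [Ka] and Leake and Li [LL] derive sharp global bounds from pairwise angles. On arbitrarily long homogeneous chains, their hypotheses require $\varepsilon(1,1)\le1/4$.

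**Wide overlaps.** Kastoryano and Lucia [KL] show that, in any dimension, a gap is equivalent to polynomial decay of $\|G_AG_B-G_{A\cup B}\|$ in the width of $A\cap B$. They also give a summability variant, which again requires this norm to tend to zero.

There are also criteria based on local gaps [Kn, GM, LM, A] and on semidefinite programming [R]. These use different input, and I make no claim to improve their numerical values for particular models.

## 2. New results

For $0\le\varepsilon<1$ and $\mu>0$ with $\mu\varepsilon<1-\varepsilon$, put
$$\alpha_\mu=\big(\sqrt{1-\varepsilon}-\sqrt{\mu\varepsilon}\big)^2,\qquad \beta_\mu=\sqrt{1-\varepsilon}\,\big(\sqrt{1-\varepsilon}-\sqrt{\mu\varepsilon}\big).$$

**Theorem 1 (main theorem).** *Let $m,n\ge1$ and suppose that*
$$\varepsilon_{m,n}\le\varepsilon<\frac n{n+1}.$$

*(a) For every $\mu\in[1/n,1]$ with $\mu\varepsilon<1-\varepsilon$, and every $N\ge2$,*
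$$H_{[1,N]}\ge\gamma_{m+n}\Big(\alpha_\mu\,Q_{[1,N-n]}+\mu\beta_\mu\,\big(G_{[1,N-n]}-G_{[1,N]}\big)\Big).$$
*Consequently $\gamma_\infty\ge\gamma_{m+n}\min(\alpha_\mu,\mu\beta_\mu)$. The choice $\mu=1/n$ is always allowed.*

*(b) If $\varepsilon_{m,k}\le\varepsilon$ for all $k\le n$, then*
$$\gamma_\infty\ge\gamma_{m+n}\big(\sqrt{1-\varepsilon}-\sqrt{\varepsilon/n}\big)^2 .$$

*(c) If $\varepsilon_{1,k}\le\varepsilon$ for all $k\le n$, then*
$$\gamma_\infty\ge\tfrac18\gamma_{2n}(1-\sqrt r)^2,\qquad r=\frac{\varepsilon}{n(1-\varepsilon)}<1 .$$

The case $\mu=1$ of (a) is the theorem of Spitzer and Starr. If $n\ge2$ and $0<\varepsilon<1/2$, then $\beta_1>\alpha_1$ and $\alpha_\mu$ is strictly decreasing in $\mu$. So any $\mu$ slightly below $1$ strictly improves (1), under the same hypothesis and with the same local gap. For example, at $\varepsilon=0.4$, the choice $\mu=1/2$ raises the constant from $0.020$ to $0.107$.

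As in [SS], every lower bound on $\gamma_\infty$ passes to weak-$*$ limits of finite-volume ground states.

**Theorem 2 (the threshold is optimal and the criterion is necessary).**

*(a) The spin-$\frac12$ Heisenberg ferromagnet is gapless and satisfies*
$$\varepsilon(m,n)=\frac{mn}{(m+1)(n+1)},\qquad \varepsilon_{m,n}=\frac n{n+1}.$$
*Hence the threshold in Theorem 1 cannot be raised for any pair $(m,n)$.*

*(b) If $\|h_x\|\le J$ for all $x$, then $\varepsilon_*\le1-\gamma_\infty/J$. For a translation-invariant chain, therefore,*
$$\gamma_\infty>0\iff\varepsilon_*<1\iff\varepsilon_{m,n}<\tfrac n{n+1}\ \text{ for some } m,n .$$

Like the hypothesis of [SS], that of Theorem 1 involves infinitely many volumes. The next theorem reduces it to finitely many.

**Theorem 3 (finite verification).** *Let $m,n\ge1$, $0<\varepsilon<1$ and $\kappa=\varepsilon/(1-\varepsilon)$. Put $z_k=0$ for $k<0$, $z_0=1$, and*
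$$z_k=\frac{z_{k-1}+\dots+z_{k-n}}{\kappa}\quad(k\ge1),\qquad Z=z_0+\dots+z_m .$$
*If $\varepsilon(k,n)\le\varepsilon$ for $1\le k<m$ and $\varepsilon(m,n)\le\varepsilon(1-1/Z)$, then $\varepsilon_{1,n}\le\varepsilon$.*

**Corollary 4.** *A translation-invariant chain is gapped under any one of the following conditions.*

1. *For some $m$, we have $\varepsilon(k,1)<\frac12$ for $k<m$ and $\varepsilon(m,1)<\frac m{2(m+1)}$.*
2. *For some $m\le n$, we have $\varepsilon(k,n)<m(m+1)^{-1-1/m}$ for all $k\le m$.*
3. *For some $N$ divisible by $3$, we have $\varepsilon(m,n)<4^{-3/N}$ whenever $m+n+1\le N$.*

The smallest case of each condition is the known criterion $\varepsilon(1,1)<1/4$. By Theorem 2(a), the bound $m/(2(m+1))$ in condition 1 is optimal for every $m$. The bound in condition 2 exceeds $1/2$ already at $m=4$, and it tends to $1$. The bound in condition 3 is $1-c/N+O(N^{-2})$ with $c=3\ln4<4.16$, and Theorem 2(a) excludes every $c<4$.

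Theorem 1 uses the gap of a long finite chain. The next result uses only the gap of a single bond.

**Theorem 5 (the smallest gap compatible with a given overlap).** *For $0<\eta\le1$, put*
$$s=\lceil\log_2(1/\eta)\rceil+3,\qquad f(\eta)=s^{-s}\,2^{-s(s+5)/2}.$$

*(a) If $\varepsilon_*\le1-\eta$, then $\gamma_\infty\ge f(\eta)\,\gamma_2$.*

*(b) There is an absolute constant $C$ such that, for each $0<\eta<1/2$, some translation-invariant frustration-free spin-$\frac12$ chain satisfies*
$$\gamma_2=1,\qquad \varepsilon(m,n)=1-\eta\ \text{ for all } m,n,\qquad \gamma_\infty\le\eta^{-C}f(\eta).$$

In particular, as $\eta\to0$,
$$\inf\Big\{\frac{\gamma_\infty}{\gamma_2}:\ \gamma_2>0,\ \varepsilon_*\le1-\eta\Big\}=\exp\Big(-(1+o(1))\frac{\ln^2(1/\eta)}{2\ln2}\Big).$$
The chain in (b) is the East model, whose gap is known from [CMRT, CFM]. What is new is that no chain with the same overlap bound is slower by more than a polynomial factor. These chains are gapped, yet they violate the hypothesis of (1) for every $m,n$.

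For the next statement, consider a frustration-free interaction on $\mathbb Z^d$ with nonnegative terms, each supported on a set of $\ell^\infty$-diameter at most $R$, where $R\ge1$. Let $H_\Lambda$ be the sum of the terms supported in the box $\Lambda$. Put
$$\delta(\ell)=\sup\|G_AG_B-G_{A\cup B}\|.$$
The supremum is over boxes $A,B$ that agree in $d-1$ coordinates and whose remaining sides are $[a,z]$ and $[x,y]$, with $a<x\le z<y$ and $z-x+1=\ell$.

**Corollary 6 (any dimension).** *Suppose that $\delta(\ell)<1$ for one $\ell\ge R$, and that $H_B\ge gQ_B$ for all boxes with at most $2\ell$ sites per side. Then every box $\Lambda$ satisfies*
$$H_\Lambda\ge g\,\Big(\tfrac12 f\big(1-\delta(\ell)^2\big)\Big)^d\,Q_\Lambda .$$

For boxes, this replaces the decay hypothesis of [KL] by the inequality $\delta(\ell)<1$ at a single width.

Finally, we find the optimal constant in the abstract martingale method.

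**Theorem 7 (abstract form).** *Let $D_j$, $j\in\mathbb Z$, be mutually orthogonal projections, of which finitely many are nonzero. For $\ell,n\ge1$, put*
$$A_x=D_{x-\ell+1}+\dots+D_x,\qquad B_x=D_{x+1}+\dots+D_{x+n}.$$
*For each $x$ with $B_x\ne0$, let $G_x$ be a projection that commutes with $A_x+B_x$ and satisfies $\|G_xB_x\|^2\le\varepsilon$, where $\varepsilon<n/(n+\ell)$. Then*
$$\sum_{x:\,B_x\ne0}(1-G_x)\ \ge\ \big(\sqrt{n(1-\varepsilon)}-\sqrt{\ell\varepsilon}\big)^2\sum_jD_j .$$
*The constant is optimal for all $\ell,n,\varepsilon$.*

For $n=1$, this replaces $(1-\sqrt{(\ell+1)\varepsilon})^2$ by $(\sqrt{1-\varepsilon}-\sqrt{\ell\varepsilon})^2$, which [SS] obtained for $\ell=1$. The improvement is strict for $0<\varepsilon<1/(\ell+1)$. Indeed, the difference of the square roots of the two constants is strictly concave in $\sqrt\varepsilon$ and vanishes at both endpoints.

## 3. Two lemmas

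We use standard facts about two projections $P,P'$ in finite dimension. Let $P_0$ project onto the intersection of their ranges, and put $\delta=\|PP'-P_0\|$. Then
$$\delta=\|P'(P-P_0)\|<1,\qquad (1-P)+(1-P')\ge(1-\delta)(1-P_0). \tag{2}$$
If $P$ and $P'$ are the ground projections of two intersecting intervals, then $P_0$ is the ground projection of their union.

Fix a left endpoint $a$. As in [N], put
$$F_j=G_{[a,j]}\quad(j\ge a),\qquad D_j=F_{j-1}-F_j\quad(j>a).$$
The $F_j$ decrease from $F_a=1$, so the $D_j$ are mutually orthogonal projections. For a vector $\phi$, write $p_j=\|D_j\phi\|^2$.

**Lemma 8.** *Let $a<x<y$ and $0\le\varepsilon<1$. Then $\theta(a,x,y)\le\varepsilon$ if and only if*
$$(1-\varepsilon)(p_{x+1}+\dots+p_y)\le\varepsilon\,p_x\qquad\text{for all }\phi\in\operatorname{ran}G_{[x,y]}. \tag{3}$$
*Moreover, for $a<x\le z<y$,*
$$\|G_{[a,z]}G_{[x,y]}-G_{[a,y]}\|^2\le\prod_{j=x}^z\theta(a,j,y). \tag{4}$$

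*Proof.* Put $G=G_{[x,y]}$ and $B=F_x-F_y$. Then $\theta(a,x,y)=\|BG\|^2$.

The projection $G$ commutes with $F_{x-1}$, because their supports are disjoint. It commutes with $F_y$, because $F_y\le G$. So it commutes with $P=F_{x-1}-F_y=D_x+B$. For $\phi\in\operatorname{ran}G$ we obtain $B\phi=BGP\phi$, and hence
$$p_{x+1}+\dots+p_y\le\theta(a,x,y)\,(p_x+\dots+p_y). \tag{5}$$
This gives (3) when $\theta(a,x,y)\le\varepsilon$. Conversely, (3) gives $\|B\phi\|^2\le\varepsilon\|P\phi\|^2\le\varepsilon\|\phi\|^2$ on $\operatorname{ran}G$.

A vector $\phi\in\operatorname{ran}G_{[x,y]}$ also lies in $\operatorname{ran}G_{[j,y]}$ for each $j\in[x,z]$. Applying (5) successively at these $j$ gives
$$\|(F_z-F_y)\phi\|^2\le\|\phi\|^2\prod_{j=x}^z\theta(a,j,y),$$
which is (4). ∎

Inequality (4) is analogous to the submultiplicativity of maximal correlation along a Markov chain.

Inequality (3) explains the threshold. For $y=x+n$, it bounds the *average* of $p_{x+1},\dots,p_{x+n}$ by $rp_x$, where $r=\varepsilon/(n(1-\varepsilon))$. We have $r<1$ exactly when $\varepsilon<n/(n+1)$.

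The next lemma is a one-parameter version of the local estimate in [SS]. Put
$$\beta'_\mu=\sqrt{\varepsilon(1-\varepsilon)/\mu}-\varepsilon\ge0,\qquad\text{so that}\qquad \beta_\mu-\mu\beta'_\mu=\alpha_\mu. \tag{6}$$

**Lemma 9.** *Let $A,B,G$ be projections with $AB=0$. Suppose that $(1-\varepsilon)\|B\phi\|^2\le\varepsilon\|A\phi\|^2$ for all $\phi\in\operatorname{ran}G$. If $\mu>0$ and $\mu\varepsilon<1-\varepsilon$, then*
$$1-G\ge\beta_\mu B-\beta'_\mu A .$$

*Proof.* Given $\psi$, put $\chi=(1-G)\psi$, $u=\sqrt{1-\varepsilon}\,\|B\psi\|$ and $v=\sqrt\varepsilon\,\|A\psi\|$. Apply the hypothesis to $\psi-\chi$. The triangle and Cauchy–Schwarz inequalities give
$$u-v\le\sqrt{1-\varepsilon}\,\|B\chi\|+\sqrt\varepsilon\,\|A\chi\|\le\|\chi\|.$$
If $\varepsilon=0$, this is the claim. Otherwise let $t=\sqrt{\mu\varepsilon/(1-\varepsilon)}\in(0,1)$. Then
$$u^2\le(\|\chi\|+v)^2\le\frac{\|\chi\|^2}{1-t}+\frac{v^2}t .$$
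Therefore
$$\|\chi\|^2\ge(1-t)u^2-(t^{-1}-1)v^2=\beta_\mu\|B\psi\|^2-\beta'_\mu\|A\psi\|^2. \qquad ∎$$

Together, the two lemmas show that $\theta(a,x,y)\le\varepsilon$ implies
$$Q_{[x,y]}\ge\beta_\mu(F_x-F_y)-\beta'_\mu D_x. \tag{7}$$

## 4. Proofs of Theorems 1 and 7

The hypotheses of Theorem 1 are unchanged by translation. It therefore suffices to consider the interval $[1,N]$, with $a=1$.

### Proof of Theorem 1(a)

If $N\le m+n$, the claim follows from $\alpha_\mu\le1$ and $\mu\beta_\mu\le1$. Let $N>m+n$. For $i\in\{m+1,\dots,m+n\}$, put
$$X_i=\{i,i+n,i+2n,\dots\}\cap[1,N-n],\qquad y_i=i+n|X_i|\in(N-n,N].$$
The intervals $[1,i]$ and $[x,x+n]$, $x\in X_i$, partition the bonds of $[1,y_i]$. Each has at most $m+n$ sites.

Every $x\in X_i$ satisfies $x-1\ge m$, so (7) applies to $[x,x+n]$. Also $Q_{[1,i]}\ge\beta_\mu(1-F_i)$. Summing these inequalities gives
$$H_{[1,N]}\ge\gamma_{m+n}\Big(\beta_\mu(1-F_{y_i})-\beta'_\mu\sum_{x\in X_i}D_x\Big). \tag{8}$$

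We now average (8) over $i$. Give weight $\pi_i=\mu$ to the unique $i\equiv N\pmod n$, for which $y_i=N$. Give weight $\pi_i=(1-\mu)/(n-1)\le\mu$ to each other $i$. (If $n=1$, then $\mu=1$ and there is no other $i$.) Then
$$\sum_i\pi_i(1-F_{y_i})\ge(1-F_{N-n})+\mu(F_{N-n}-F_N).$$
The sets $X_i$ are disjoint subsets of $[2,N-n]$, so
$$\sum_i\pi_i\sum_{x\in X_i}D_x\le\mu(1-F_{N-n}).$$
The claim now follows from (6). ∎

### Proof of Theorem 1(b)

Again assume $N>m+n$, and take $\mu=1/n$. If $y_i<N$, add the interval $[y_i,N]$ to the partition. By the additional hypothesis, (7) applies to this interval too. Thus, for every $i$,
$$H_{[1,N]}\ge\gamma_{m+n}\Big(\beta_\mu(1-F_N)-\beta'_\mu\sum_{\substack{i\le x<N\\ x\equiv i\ (\mathrm{mod}\ n)}}D_x\Big).$$
Average uniformly over $i$ and use (6). ∎

### Proof of Theorem 1(c)

Set $D_j=0$ for $j\notin[2,N]$. For $x\in\mathbb Z$, put
$$I_x=[x+1,x+2n]\cap[1,N],\qquad W_x=\sum_{k=1}^n\sqrt{n+1-k}\;D_{x+k}.$$
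For $\phi\in\operatorname{ran}G_{I_x}$ we claim that
$$p_{j+1}+\dots+p_{j+n}\le nr\,p_j\qquad(x<j\le x+n).$$
If $x\le0$, then $p_i=0$ for all $i\le x+2n$. If $j\ge N$, the left side is zero. In all other cases the inequality is (3) for the interval $[j,\min(j+n,N)]$.

Sum over $j$ and use $r<1$:
$$\sum_{k=1}^n(n+1-k)\,p_{x+n+k}\le\sum_{k=1}^n(nr+1-k)\,p_{x+k}\le r\sum_{k=1}^n(n+1-k)\,p_{x+k}.$$
This says that $\|W_{x+n}\phi\|\le\sqrt r\,\|W_x\phi\|$.

For an arbitrary $\psi$, apply this to $\phi=G_{I_x}\psi$. Since $\|W_x\chi\|+\|W_{x+n}\chi\|\le\sqrt{2n}\,\|\chi\|$ for every $\chi$, we obtain
$$\|W_{x+n}\psi\|\le\sqrt r\,\|W_x\psi\|+\sqrt{2n}\,\|Q_{I_x}\psi\|.$$
Take $\ell^2$-norms in $x$. We have $\sum_xW_x^2=\frac12n(n+1)Q_{[1,N]}$, and each bond lies in $2n-1$ of the intervals $I_x$. Hence
$$\gamma_{2n}(1-\sqrt r)^2\,\frac{n(n+1)}2\,\|Q_{[1,N]}\psi\|^2\le2n(2n-1)\,\langle\psi,H_{[1,N]}\psi\rangle .$$
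Finally, $(n+1)/(4(2n-1))\ge1/8$. ∎

**Remark.** For the XXZ kink chain, bound (c) is sharp up to an absolute factor, uniformly in $n$ and in the anisotropy $\xi>0$. For that chain, $\varepsilon_{1,1}=e^{-2\xi}/(1+e^{-2\xi})$ by [SS], and $\gamma_k=1-\cos(\pi/k)/\cosh\xi$ by [KN]. Lemma 8 gives $p_{j+1}\le e^{-2\xi}p_j$ for local ground states. By the same lemma we may take $r=n^{-1}\sum_{j=1}^ne^{-2j\xi}$. Then $1-\sqrt r\ge c\min(1,n\xi)$ and $\gamma_{2n}\ge\max(\gamma_\infty,c/n^2)$ for an absolute $c>0$, while $\gamma_\infty\le\xi^2/2$.

### Proof of Theorem 7

For $\phi\in\operatorname{ran}G_x$ we have $B_x\phi=B_xG_x(A_x+B_x)\phi$. Hence $(1-\varepsilon)\|B_x\phi\|^2\le\varepsilon\|A_x\phi\|^2$.

Apply Lemma 9 with $\mu=\ell/n$ and sum over $x$. Each nonzero $D_j$ occurs in exactly $n$ of the $B_x$ and in at most $\ell$ of the $A_x$. The resulting constant is $n\beta_\mu-\ell\beta'_\mu=n\alpha_\mu$, as claimed.

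For optimality, let $D_1,\dots,D_N$ be the coordinate projections of $\mathbb C^N$. When $[x-\ell+1,x+n]\subset[1,N]$, put
$$g_x=\sqrt{\frac{1-\varepsilon}{\ell}}\sum_{j=x-\ell+1}^{x}e_j+\sqrt{\frac\varepsilon n}\sum_{j=x+1}^{x+n}e_j,\qquad G_x=1-A_x-B_x+|g_x\rangle\langle g_x| .$$
For the boundedly many other $x$ with $B_x\neq0$, put $G_x=1-A_x-B_x$. The hypotheses of the theorem hold.

For $\psi=(1,\dots,1)$, each $x$ of the first kind contributes
$$\langle\psi,(1-G_x)\psi\rangle=n+\ell-\big(\sqrt{\ell(1-\varepsilon)}+\sqrt{n\varepsilon}\big)^2=\big(\sqrt{n(1-\varepsilon)}-\sqrt{\ell\varepsilon}\big)^2 .$$
Sum over $x$, divide by $\|\psi\|^2=N$, and let $N\to\infty$. ∎

## 5. Proof of Theorem 2

**(a)** This is a standard kind of computation, included for completeness. Let $h_x=\frac12(1-\tau_{x,x+1})$, where $\tau_{x,x+1}$ exchanges the two spins. Then $G_I$ symmetrizes over $I$. In the sector with one down spin, $H_{[1,N]}$ is half the Laplacian of a path. It has the eigenvalue $1-\cos(\pi/N)$, so the chain is gapless.

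To compute $\theta(-m,0,n)$, we may assume by reflection that $n\le m$. Fix the number $K$ of down spins in $[-m,n]$. Identify vectors in this sector with functions of a uniformly random $K$-subset. Let $U$ and $V$ count the down spins in $[1,n]$ and $[-m,-1]$, respectively. We have
$$G_{[-m,0]}G_{[0,n]}=\big(G_{[-m,0]}G_{[1,n]}\big)\big(G_{[-m,-1]}G_{[0,n]}\big).$$
The two factors on the right are the conditional expectations given $U$ and given $V$. The projection $G_{[-m,n]}$ is the full expectation. So the squared overlap in this sector is the largest eigenvalue, on mean-zero functions of $U$, of
$$S\varphi=\mathbb E\big[\,\mathbb E[\varphi\mid V]\mid U\big].$$

Given $V$, the remaining $K-V$ down spins are uniformly distributed on $[0,n]$, and similarly given $U$. Thus, for $0\le k\le n$,
$$\mathbb E\Big[\binom Uk\Big|\,V\Big]=\Big(1-\frac k{n+1}\Big)\binom{K-V}k,\qquad \mathbb E\Big[\binom Vk\Big|\,U\Big]=\Big(1-\frac k{m+1}\Big)\binom{K-U}k .$$
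Suppose that $U$ takes $\nu\le n+1$ values. Then $S$ is triangular in the basis $1,U,\dots,U^{\nu-1}$, with diagonal entries
$$\lambda_k=\Big(1-\frac k{m+1}\Big)\Big(1-\frac k{n+1}\Big).$$
The entry $\lambda_0=1$ belongs to the constants. All other entries are at most $\lambda_1$, and $\lambda_1$ occurs when $K=1$. Hence $\varepsilon(m,n)=\lambda_1$.

**(b)** Let $\phi\in\operatorname{ran}G_{[x,y]}$ and $\phi'=(F_{x-1}-F_y)\phi$. By the commutation in Lemma 8, $\phi'$ is a ground state on both $[a,x-1]$ and $[x,y]$, and $F_y\phi'=0$. Since $h_{x-1}\le J(1-F_x)$,
$$\gamma_\infty(p_x+\dots+p_y)\le\langle\phi',H_{[a,y]}\phi'\rangle=\langle\phi',h_{x-1}\phi'\rangle\le Jp_x .$$
If $\gamma_\infty>0$, this is (3) with $\varepsilon=1-\gamma_\infty/J$. If $\gamma_\infty=0$, the asserted bound is trivial.

So a gapped translation-invariant chain has $\varepsilon_*<1$. If $\varepsilon_*<1$, then $\varepsilon_{1,n}<n/(n+1)$ for large $n$. Theorem 1(a) gives the remaining implication. ∎

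## 6. Finite verification

### Proof of Theorem 3

Fix $a$. We show that $\theta(a,x,x+n)\le\varepsilon$ by induction on $x>a$. For $x\le a+m$ this is assumed. Let $x>a+m$, and put
$$y=x+n,\qquad \lambda=\theta(a,x,y),\qquad B=F_x-F_y,\qquad G'=G_{[x-m,y]}.$$
By (2), $\lambda<1$. We may assume that $\lambda>0$.

*Step 1: a bound on $\|BG'\|$.* Let $\phi\in\operatorname{ran}G'$. For $x-m\le j<x$, the induction hypothesis and (3) give
$$\kappa p_j\ge p_{j+1}+\dots+p_{j+n}.$$
By induction on $k$, it follows that $p_{x-k}\ge z_kp_x$ for $0\le k\le m$. Hence
$$\|\phi\|^2\ge Zp_x+\|B\phi\|^2 .$$
At $x$ itself, (3) gives $\lambda p_x\ge(1-\lambda)\|B\phi\|^2$. Combining the two inequalities,
$$\|BG'\|^2\le\frac{\lambda}{\lambda+Z(1-\lambda)}. \tag{9}$$

*Step 2: closing the induction.* Choose a unit vector $\psi\in\operatorname{ran}B$ with $\|G_{[x,y]}\psi\|^2=\lambda$, and put $\psi'=(1-G')\psi$. Then
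$$\psi'\in\operatorname{ran}(G_{[x-m,x]}-G'),\qquad Q_{[x,y]}\psi'=Q_{[x,y]}\psi .$$
Write $u=\varepsilon(1-1/Z)$. The hypothesis $\varepsilon(m,n)\le u$ and (9) give
$$1-\lambda=\|Q_{[x,y]}\psi'\|^2\ge(1-u)\|\psi'\|^2\ge(1-u)\,\frac{Z(1-\lambda)}{\lambda+Z(1-\lambda)} .$$
Divide by $1-\lambda$ and rearrange. This yields $\lambda(Z-1)\le uZ=\varepsilon(Z-1)$. Since $Z>1$, we have $\lambda\le\varepsilon$. ∎

### Proof of Corollary 4

*Condition 1.* Take $n=1$. As $\varepsilon\uparrow\frac12$, we have $Z\to m+1$ and $\varepsilon(1-1/Z)\to m/(2(m+1))$. So Theorem 3 applies with some $\varepsilon<\frac12$, and Theorem 1 gives a gap.

*Condition 2.* For $m\le n$, the recursion gives $Z=(1+1/\kappa)^m=\varepsilon^{-m}$. At $\varepsilon_0=(m+1)^{-1/m}$ we have
$$\varepsilon_0(1-\varepsilon_0^m)=m(m+1)^{-1-1/m}.$$
Also $\varepsilon_0\le m/(m+1)\le n/(n+1)$, because $(1+1/m)^m\le m+1$. Apply Theorems 3 and 1 with $\varepsilon$ slightly below $\varepsilon_0$.

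*Condition 3.* Write $N=3\ell$. Let $\rho<4^{-1/\ell}$ be the largest of the finitely many overlaps in the hypothesis. Intervals with at most $2\ell$ sites have gap at least $\gamma_{2\ell}$.

Cut a longer interval $I$ into blocks $S_1,S_2,\dots$ of $\ell$ sites, the last possibly shorter. Regard the blocks as the sites of a new chain with interactions $Q_{S_i\cup S_{i+1}}$. Its Hamiltonian $H'$ has the same kernel as $H_I$, and $H_I\ge\frac12\gamma_{2\ell}H'$. By (4), the new chain has $\varepsilon(1,1)\le\rho^\ell<1/4$. Theorems 3 and 1 with $m=n=1$ then bound its gap below by a positive constant depending only on $\rho^\ell$. ∎

## 7. Proofs of Theorem 5 and Corollary 6

### Proof of Theorem 5(a)

We adapt the bisection method used for the East model in [CMRT, CFM]. Inequality (4) makes it available for every chain.

Put $\eta_0=2^{3-s}\le\eta$. Let $g(L)=\gamma_{L+1}$, the gap bound for intervals with at most $L$ bonds. We first show that
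$$g(2L+1-\ell)\ge\tfrac12\big(1-e^{-\eta_0\ell/2}\big)\,g(L)\qquad(1\le\ell\le L). \tag{10}$$
It suffices to consider an interval $[a,y]$ with $L<y-a\le2L+1-\ell$. The intervals $A=[a,a+L]$ and $B=[y-L,y]$ share at least $\ell$ sites. By (4),
$$\|G_AG_B-G_{[a,y]}\|\le(1-\eta_0)^{\ell/2}\le e^{-\eta_0\ell/2}.$$
Since $2H_{[a,y]}\ge g(L)(Q_A+Q_B)$, inequality (10) follows from (2).

Now define
$$L_0=1,\qquad \ell_j=\lceil L_j/s\rceil,\qquad L_{j+1}=2L_j+1-\ell_j .$$
Then $L_{j+1}\ge(2-1/s)L_j$. Bernoulli's inequality gives $L_j\ge2^{j-1}$ for $j\le s$.

For $j<s$, therefore, $\eta_0\ell_j/2\ge t_j$, where $t_j=2^{j+1-s}/s\le1$. We have $1-e^{-t}\ge t/2$ on $[0,1]$, so (10) yields
$$g(L_s)\ge\gamma_2\prod_{j=0}^{s-1}\frac{t_j}4=\gamma_2\,s^{-s}\,2^{-s(s+3)/2}.$$

Finally, apply Theorem 1(b) with $m=1$, $n=L_s\ge4/\eta_0$ and $\varepsilon=1-\eta_0$. This gives
$$\gamma_\infty\ge g(L_s)\Big(\sqrt{\eta_0}-\sqrt{\eta_0/4}\Big)^2=2^{1-s}g(L_s)\ge f(\eta)\gamma_2. \qquad ∎$$

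### Proof of Theorem 5(b)

At each site take $L^2(\{0,1\})$, where $0$ has probability $\eta$. Let $E_x$ denote averaging over the spin $\sigma_x$, and put
$$h_x=\mathbf 1_{\{\sigma_x=0\}}\,(1-E_{x+1}).$$
These are nonzero projections that annihilate the constants. So the chain is frustration free and $\gamma_2=1$.

*Ground spaces.* A function lies in $\ker H_{[a,b]}$ exactly when it is invariant under flipping $\sigma_{x+1}$ whenever $\sigma_x=0$, for $a\le x<b$. Let $T_{[a,b]}$ be the position of the first zero in $[a,b]$, with value $\infty$ if there is none. The flips preserve $T_{[a,b]}$. They also connect every configuration with $T_{[a,b]}=t<\infty$ to the one whose zeros in $[a,b]$ are exactly $[t,b]$. Hence the ground states are the functions that depend on the spins in $[a,b]$ only through $T_{[a,b]}$.

*Overlaps.* Let $P$ be the indicator that $[a,x-1]$ contains a zero. It commutes with the three projections in $\theta(a,x,y)$. On $\ker P$ we have $G_{[a,x]}=1$ and $G_{[x,y]}=G_{[a,y]}$, so this sector contributes nothing. On $\operatorname{ran}P$,
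$$G_{[a,x]}G_{[x,y]}-G_{[a,y]}=G_{[a,x-1]}\otimes\big(E_xG_{[x,y]}-E_x\cdots E_y\big).$$
Thus $\theta(a,x,y)$ is the maximum of $\operatorname{Var}(E_x\varphi)/\operatorname{Var}\varphi$ over nonconstant functions $\varphi$ of $T_{[x,y]}$.

Such a function equals a constant $c$ on $\{\sigma_x=0\}$. On $\{\sigma_x=1\}$ it equals an arbitrary function $w$ of $T_{[x+1,y]}$. Therefore
$$\operatorname{Var}(E_x\varphi)=(1-\eta)^2\operatorname{Var}w,\qquad \operatorname{Var}\varphi\ge(1-\eta)\operatorname{Var}w,$$
with equality in the second relation when $c=\mathbb Ew$. Hence $\theta(a,x,y)=1-\eta$.

*The gap.* On the invariant sector $\sigma_0=0$, the operator $H_{[0,L]}$ is minus the generator of the East process on $[1,L]$. Let $T_{\rm rel}(L)$ be its inverse gap. Chleboun, Faggionato and Martinelli [CFM, Theorem 2, with $d=2$] prove that there is a constant $c_0$ such that
$$T_{\rm rel}(L)\ge\eta^{c_0}\,\frac{k!}{\eta^k\,2^{k(k-1)/2}},\qquad k=\lceil\log_2L\rceil,\quad 1\le L\le2/\eta .$$
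Take $k=s-3$ and $L=2^k$. Since $2^{k-1}<1/\eta$, we obtain
$$\gamma_\infty\le\frac1{T_{\rm rel}(L)}\le\frac{\eta^{-c_0}}{k!\,2^{k(k-1)/2}} .$$
By Stirling's formula,
$$\frac1{f(\eta)}=(k+3)^{k+3}\,2^{(k+3)(k+8)/2}\le c_1^k\,k!\,2^{k(k-1)/2}$$
for an absolute constant $c_1$. As $k\le2\log_2(1/\eta)$, it follows that $\gamma_\infty\le\eta^{-C}f(\eta)$. ∎

### Proof of Corollary 6

Write $f=f(1-\delta(\ell)^2)\le1$. If the first side of $\Lambda$ has at most $2\ell$ sites, leave that direction uncut.

Otherwise, cut $\Lambda$ along the first axis into slabs $S_1,S_2,\dots$ of width $\ell$, the last possibly thinner. Regard the slabs as the sites of a chain with interactions $Q_{S_i\cup S_{i+1}}$.

Since $\ell\ge R$, each original term lies within two consecutive slabs. So on any interval of two or more slabs, the new chain has the original ground space. Every interior slab has width exactly $\ell$, so the new chain has $\varepsilon_*\le\delta(\ell)^2$. Its interactions are projections, and Theorem 5(a) gives
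$$f\,Q_\Lambda\le\sum_iQ_{S_i\cup S_{i+1}} .$$

Repeat the argument along each other axis. This yields $f^dQ_\Lambda\le\sum_BQ_B$, where the boxes $B$ have at most $2\ell$ sites per side and each site lies in at most $2^d$ of them. Finally,
$$g\sum_BQ_B\le\sum_BH_B\le2^dH_\Lambda. \qquad ∎$$

## 8. What remains open

The threshold in Theorem 1 and the constant in Theorem 7 are exactly optimal. For $n\ge2$, I do not claim that the gap constants in Theorem 1 are optimal among spin chains. I also do not know whether the bound in condition 2 of Corollary 4 can be raised to the Heisenberg value $mn/((m+1)(n+1))$.
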